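\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\dn}{\partial_\nu}

\begin{document}

\title[Sharp uniqueness for an indefinite boundary condition]{The sharp range of uniqueness for the Laplace equation with indefinite superlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive harmonic functions on a bounded domain of $\mathbb{R}^N$ that satisfy $\dn w=g(x)(\lambda w+w^p)$ with a sign changing weight $g$. For subcritical $p$ and a weight whose mean is negative and close to zero, Umezu proved uniqueness when $\{g>0\}$ is a union of components of the boundary. We remove every condition on the nodal set and determine the exact range of $p$. For $0\le\alpha\le1$, uniqueness holds for all weights of class $C^{0,\alpha}$ if and only if $(N-2)p<N-1+\alpha$. In particular, it holds for all Lipschitz weights if and only if $p$ is subcritical. The proof rests on a Harnack inequality for solutions with small minimum. Counterexamples are constructed in every smooth bounded domain, the endpoint exponent included.
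\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\mathbb{R}^N$, $N\ge2$, be a bounded domain of class $C^\infty$ with outer unit normal $\nu$. We study the problem
\begin{align}\label{P}
\begin{cases}
-\Delta w=0 & \mbox{in }\Omega,\\
\dn w=g(x)(\lambda w+w^p) & \mbox{on }\pO,
\end{cases}
\end{align}
where $p>1$, $\lambda\ge0$, and $g\in L^\infty(\pO)$ changes sign. For $\lambda>0$, the substitution $w=\lambda^{1/(p-1)}v$ gives the equivalent condition $\dn v=\lambda g(x)(v+v^p)$. Solutions are understood weakly, in $H^1(\Omega)\cap L^\infty(\Omega)$. A \emph{positive solution} is a nonnegative solution $w\not\equiv0$. It is continuous and positive in $\cO$ (Lemma \ref{lem:lin}), and $\max w$, $\min w$ are taken over $\cO$. We call $p$ \emph{subcritical} if $(N-2)p<N$.

Testing \eqref{P} with $1/(\lambda w+w^p)$ shows that a positive solution can exist only if $\int_{\pO}g<0$. In that case
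\begin{align}\label{lam1}
\lambda_1(g):=\min\Big\{\int_\Omega|\nabla\varphi|^2:\ \varphi\in H^1(\Omega),\ \int_{\pO}g\varphi^2=1\Big\}
\end{align}
is the positive principal eigenvalue of $\Delta\varphi=0$, $\dn\varphi=\lambda g\varphi$, and there is no positive solution for $\lambda\ge\lambda_1(g)$ (see \cite{Um06,Um21} and Subsection \ref{sub:min}). Following \cite{Um21}, we associate with any sign changing $g$ the family
\begin{align*}
g_\delta:=g^+-\delta g^-,\qquad \delta>\delta_0:=\frac{\int_{\pO}g^+}{\int_{\pO}g^-},
\end{align*}
and we consider the following property of $g$:
\begin{itemize}
\item[(U)] for all $\delta>\delta_0$ sufficiently close to $\delta_0$, problem \eqref{P} with weight $g_\delta$ has exactly one positive solution for each $\lambda\in[0,\lambda_1(g_\delta))$.
\end{itemize}
The main theorem of Umezu \cite[Theorem 1.2]{Um21} gives (U) when $p$ is subcritical, $g\in C^{1+\theta}(\pO)$, and
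\begin{align}\label{G}
\{g>0\}\mbox{ is a compact $(N-1)$-dimensional submanifold of }\pO.
\end{align}
As $\{g>0\}$ is also open, it must then be a union of components of $\pO$. So no weight satisfies \eqref{G} if $\pO$ is connected, for instance if $\Omega$ is a ball.

Our aim is to dispense with \eqref{G} and to find the exponents for which this is possible. For $0<\alpha\le1$, let $\|g\|_{0,\alpha}$ be the sum of $\|g\|_\infty$ and the H\"older seminorm of $g$. We also set $C^{0,0}:=L^\infty$ and $\|g\|_{0,0}:=\|g\|_\infty$. The relevant condition is
\begin{align}\label{range}
0\le\alpha\le1,\qquad p>1,\qquad (N-2)p<N-1+\alpha .
\end{align}
For $\alpha=1$ it says that $p$ is subcritical, and for $N=2$ it puts no restriction on $p>1$. We begin with a Harnack inequality.

\begin{theorem}\label{thm:H}
Assume \eqref{range}, and let $K>0$. There exist $\varepsilon_0,C_0>0$, depending only on $\Omega,p,\alpha,K$, with the following property. If $\|V\|_\infty\le K$, $\|g\|_{0,\alpha}\le1$, and $w$ is a positive solution of
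\[
-\Delta w=0\ \mbox{ in }\Omega,\qquad \dn w=V(x)w+g(x)w^p\ \mbox{ on }\pO
\]
with $\min w\le\varepsilon_0$, then $\max w\le C_0\min w$.
\end{theorem}

In \cite{Um21}, condition \eqref{G} serves to obtain an a priori bound by the blow up method of Gidas and Spruck \cite{GS81}, as in \cite{KLS15}. The difficulty in general is blow up near a zero of $g$. For the interior equation $-\Delta u=\lambda u+a(x)u^p$, it is usually handled by prescribing how $a$ vanishes \cite{ALG98,BCDN94,CL97,DL05}; see \cite{Zh03} for indefinite boundary conditions. L\'opez-G\'omez and Sampedro \cite{LGS24} avoid such vanishing rates when $p<\frac{N+1}{N-1}$ and the sets $\{\pm a>0\}$ are of class $C^2$, by spreading a lower bound from the blow up point with a weak Harnack inequality. We also spread a lower bound, but with a singular barrier that crosses the nodal set and needs no information about it. Theorem \ref{thm:H} concerns only solutions with small minimum, and this suffices for uniqueness.

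A positive solution $w$ of \eqref{P} is \emph{nondegenerate} if $\mu=0$ is not an eigenvalue of
\begin{align}\label{linear}
-\Delta\phi=0\ \mbox{ in }\Omega,\qquad \dn\phi=g(x)(\lambda+pw^{p-1})\phi+\mu\phi\ \mbox{ on }\pO .
\end{align}
Its \emph{Morse index} is the number of negative eigenvalues. Our main result is the following.

\begin{theorem}\label{thm:U}
Assume \eqref{range}, and let $K>0$. There exist $\varepsilon,C>0$, depending only on $\Omega,p,\alpha,K$, with the following property. Let $g\in C^{0,\alpha}(\pO)$ change sign, with $\int_{\pO}g<0$ and $\lambda_1(g)\|g\|_{0,\alpha}\le K$, and set
\[
I:=\{\lambda\ge0:\ 0<(\lambda_1(g)-\lambda)\|g\|_{0,\alpha}\le\varepsilon\}.
\]
Then, for every $\lambda\in I$:
\begin{enumerate}
\item \eqref{P} has exactly one positive solution $w_\lambda$;
\item $w_\lambda$ is nondegenerate, has Morse index one, and depends smoothly on $\lambda$ in $C(\cO)$;
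\item in $\cO$ we have
\[
\frac1C\le\frac{p\,w_\lambda^{p-1}}{\lambda_1(g)-\lambda}\le C,\qquad
\bigg|\frac{p\,w_\lambda^{p-1}}{\lambda_1(g)-\lambda}-1\bigg|\le C\lambda_1(g)\|g\|_\infty .
\]
\end{enumerate}
In particular, there is $\varepsilon_*=\varepsilon_*(\Omega,p,\alpha)>0$ such that these assertions hold for all $\lambda\in[0,\lambda_1(g))$ whenever $\lambda_1(g)\|g\|_{0,\alpha}\le\varepsilon_*$.
\end{theorem}

\begin{cor}\label{cor:U}
Assume \eqref{range}. Then every sign changing $g\in C^{0,\alpha}(\pO)$ has property \textup{(U)}. For $\delta$ close to $\delta_0$, the solutions $w_\lambda$ form a smooth curve that extends slightly to $\lambda<0$ and tends to $0$ as $\lambda\nearrow\lambda_1(g_\delta)$. If $g_\delta\in C^{1+\theta}(\pO)$, this limit and the limit $w_\lambda\to w_0$ as $\lambda\searrow0$ hold in $C^2(\cO)$.
\end{cor}

Thus \cite[Theorem 1.2]{Um21} holds without \eqref{G}. Theorem \ref{thm:U} also removes \eqref{G} from the uniqueness near $\lambda_1(g)$ stated in \cite[Remark 3.2]{Um21}. Next, we show that the range \eqref{range} is optimal. Here $C^s$ is the usual space if $s$ is an integer, and the H\"older space otherwise.

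\begin{theorem}\label{thm:N}
Let $N\ge3$ and $s\ge0$. Assume that
\[
\textup{(a)}\ \ (N-2)p\ge N-1+s,\qquad\mbox{or}\qquad\textup{(b)}\ \ p=\frac{N}{N-2}\ \mbox{ and }\ s<2 .
\]
Then there exist a sign changing $g$ with $g^\pm\in C^s(\pO)$ and numbers $\delta_k>\delta_0$ with $\delta_k\to\delta_0$ such that, for each $k$, problem \eqref{P} with weight $g_{\delta_k}$ has at least two positive solutions for all sufficiently small $\lambda\ge0$. In particular, \textup{(U)} fails.
\end{theorem}

Together these results give two equivalences, valid in every $\Omega$.
\begin{itemize}
\item For $0\le\alpha\le1$, (U) holds for all sign changing $g\in C^{0,\alpha}(\pO)$ if and only if $(N-2)p<N-1+\alpha$.
\item (U) holds for all sign changing $g$ with $g^\pm\in\bigcup_{0<\theta<1}C^{1+\theta}(\pO)$ if and only if $p$ is subcritical.
\end{itemize}
The requirement that $\delta$ be close to $\delta_0$ cannot be dropped either (Remark \ref{rem:ann}). We do not decide whether (U) holds for $p\ge\frac N{N-2}$ in smaller classes not reached by Theorem \ref{thm:N}, such as $C^\infty$ weights or weights satisfying \eqref{G}. For uniqueness results on the related ordinary differential equation with a two-step weight, we refer to \cite{BFZ21,Ca26}.

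Sections \ref{sec:H}, \ref{sec:U} and \ref{sec:N} contain the proofs of Theorems \ref{thm:H}, \ref{thm:U} and \ref{thm:N}, respectively. Section \ref{sec:L} treats the logistic boundary condition and the one dimensional case.

\section{Proof of Theorem \ref{thm:H}}\label{sec:H}

\subsection{Linear estimates}

We use the standard Harnack, H\"older and Schauder estimates up to the boundary for the Neumann problem (see, e.g., \cite{Li13}). In particular, let $u\in H^1(\Omega)$ be harmonic with $\dn u\in L^\infty(\pO)$, and let $\bar u$ be its mean. Then
\begin{align}\label{hol1}
\|u-\bar u\|_{C^{1/2}(\cO)}\le C\|\dn u\|_\infty .
\end{align}
Moreover, for $x_0\in\pO$, small $r>0$ and $x,y\in\cO\cap B_r(x_0)$,
\begin{align}\label{hol2}
|u(x)-u(y)|\le C\Big(\frac{|x-y|}{r}\Big)^{1/2}\Big(\|u\|_\infty+r\|\dn u\|_{L^\infty(\pO\cap B_{2r}(x_0))}\Big).
\end{align}

\begin{lem}\label{lem:lin}
Let $A,\rho>0$, and let $0\le w\in H^1(\Omega)$ be harmonic with $\dn w\in L^\infty(\pO)$.
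\begin{enumerate}
\item If $\dn w\ge-Aw$ on $\pO\cap\{w<1\}$, and $w(z)\ge1$ at some $z\in\Omega$ with $\operatorname{dist}(z,\pO)\ge\rho$, then $\min w\ge c(\Omega,A,\rho)>0$.
\item If $|\dn w|\le Aw$ on $\pO$, then $\max w\le H(\Omega,A)\min w$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix a closed ball $B\subset\Omega$. By the interior Harnack inequality, $w\ge c_1$ on $B$, where $c_1\in(0,1)$ depends only on $\Omega$ and $\rho$. Let $\zeta$ be harmonic in $\Omega\setminus B$, with $\zeta=c_1$ on $\partial B$ and $\dn\zeta=-A\zeta$ on $\pO$. By Hopf's lemma, $0<\zeta\le c_1$ up to the boundary. On $\pO\cap\{\zeta>w\}$ we have $w<1$, hence $\dn(\zeta-w)\le0$. Testing with $(\zeta-w)^+$ gives $w\ge\zeta$ in $\Omega\setminus B$.

(ii) Normalize $\max w=2$. By \eqref{hol1}, $w\ge1$ at a point whose distance from $\pO$ is bounded below in terms of $\Omega$ and $A$. Now apply (i).
\end{proof}

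\subsection{A singular barrier}

Condition \eqref{range} allows us to fix $\gamma$ and $\sigma$ such that
\begin{align}\label{gam}
N-2<\gamma<\frac{1+\alpha}{p-1},\qquad 0<\sigma<\min\{1,\ 1+\alpha-\gamma(p-1)\}.
\end{align}

\begin{prop}\label{prop:bar}
For every $A>0$ there exist $r_0,c>0$ with the following property. Let $x_0\in\pO$ and $0<r<r_0$. Let $0\le w\in H^1(\Omega)$ be harmonic with $\dn w\in L^\infty(\pO)$, and assume that
\[
w\ge2r^{-\gamma}\ \mbox{ in }\Omega\cap B_r(x_0),\qquad
\dn w\ge-Aw-A|x-x_0|^\alpha w^p\ \mbox{ on }\pO\setminus B_r(x_0).
\]
Then $\min w\ge c$.
\end{prop}

\begin{proof}
Write $\varrho=|x-x_0|$ and $d=\operatorname{dist}(x,\pO)\le\varrho$, and set
\[
b:=\varrho^{-\gamma}+d\,\varrho^{\sigma-\gamma-1}.
\]
The function $d$ is smooth near $\pO$, and $\dn d=-1$. Also $|(x-x_0)\cdot\nu(x)|\le C\varrho^2$ on $\pO$. Hence, for small $\varrho>0$ and uniformly in $x_0$,
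\begin{align*}
\Delta b&\ge\gamma(\gamma+2-N)\varrho^{-\gamma-2}-C\varrho^{\sigma-\gamma-2}&&\mbox{in }\Omega,\\
\dn b&\le C\varrho^{-\gamma}-\varrho^{\sigma-\gamma-1}&&\mbox{on }\pO .
\end{align*}
On $\pO$ we have $b=\varrho^{-\gamma}$. By \eqref{gam}, both $\varrho^{-\gamma}$ and $\varrho^{\alpha-\gamma p}$ are $o(\varrho^{\sigma-\gamma-1})$ as $\varrho\to0$. So there is a small $R\in(0,1)$, independent of $x_0$, such that for $0<\varrho\le R$,
\[
\varrho^{-\gamma}\le b\le2\varrho^{-\gamma},\qquad \Delta b\ge0\ \mbox{ in }\Omega,\qquad \dn b\le-Ab-A\varrho^\alpha b^p\ \mbox{ on }\pO .
\]

Put $r_0:=3^{-1/\gamma}R$, and consider $z:=b-2R^{-\gamma}-w$ in $\Omega\cap\{r<\varrho<R\}$. It is subharmonic, and $z\le0$ where $\varrho=r$ or $\varrho=R$. On $\pO\cap\{z>0\}$ we have $w<b$, and therefore
\[
\dn w\ge-Ab-A\varrho^\alpha b^p\ge\dn b .
\]
Testing with $z^+$, extended by zero, gives $z\le0$. At the point $x_0-r_0\nu(x_0)$, whose distance from $\pO$ is $r_0$, we obtain $w\ge r_0^{-\gamma}-2R^{-\gamma}=R^{-\gamma}\ge1$. Finally, the set $\pO\cap\{w<1\}$ lies outside $B_r(x_0)$, so there $\dn w\ge-A(1+(\operatorname{diam}\Omega)^\alpha)w$. Lemma \ref{lem:lin} (i) completes the proof.
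\end{proof}

\subsection{Blow up analysis}

We need the following Liouville theorem: \emph{if $p>1$ is subcritical, no positive harmonic function $W$ in a half space of $\mathbb{R}^N$, of class $C^1$ up to the boundary, satisfies $\dn W=W^p$.} For $N\ge3$, see Hu \cite{Hu94} and Ou \cite{Ou96}. For $N=2$, the even extension of $W$ would be a nonconstant positive superharmonic function in the plane, which is impossible.

\medskip
\noindent\emph{End of proof of Theorem \ref{thm:H}.}
By Lemma \ref{lem:lin} (ii), it suffices to find $\varepsilon_0$ and $M_0$ such that $\min w\le\varepsilon_0$ implies $\max w\le M_0$. If there are none, we have $V_n,g_n,w_n$ as in the theorem with
\[
\min w_n\to0,\qquad M_n:=\max w_n=w_n(x_n)\to\infty,\qquad x_n\in\pO .
\]
Let $a_n:=|g_n(x_n)|$ if $\alpha>0$, and $a_n:=0$ if $\alpha=0$. In both cases $|g_n(x)|\le a_n+|x-x_n|^\alpha$. Define $r_n>0$ by
\[
r_n(a_n+r_n^\alpha)M_n^{p-1}=1 .
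\]
Then $r_n\to0$. After passing to a subsequence, one of two cases occurs.

(i) \emph{Case $a_n/r_n^\alpha\to\infty$.} Here $\alpha>0$. The harmonic functions $W_n(y):=w_n(x_n+r_ny)/M_n$ satisfy $0<W_n\le W_n(0)=1$ and
\[
\dn W_n=r_nV_n(x_n+r_ny)W_n+\frac{g_n(x_n+r_ny)}{a_n+r_n^\alpha}\,W_n^p .
\]
Along a subsequence, the last coefficient converges locally uniformly to $1$ or to $-1$. By \eqref{hol2} and the local energy estimate, a further subsequence converges to a harmonic function $W$ in a half space, with $0\le W\le W(0)=1$ and $\dn W=\pm W^p$. The limit is a classical positive solution. The minus sign is impossible because $W$ is maximal at $0$. The plus sign contradicts the Liouville theorem, since \eqref{range} implies that $p$ is subcritical.

(ii) \emph{Case $a_n\le A_1r_n^\alpha$ for some $A_1$.} The definition of $r_n$ gives $M_n\ge c\,r_n^{-(1+\alpha)/(p-1)}$. On $\pO\cap B_{2r_n}(x_n)$ we have $|\dn w_n|\le(K+2/r_n)M_n$. So \eqref{hol2} provides $c_2>0$, independent of $n$, such that $w_n\ge M_n/2$ in $\Omega\cap B_{c_2r_n}(x_n)$. By \eqref{gam}, $M_n/2\ge2(c_2r_n)^{-\gamma}$ for large $n$. Outside this ball, $|g_n(x)|\le(A_1c_2^{-\alpha}+1)|x-x_n|^\alpha$. Proposition \ref{prop:bar} with $r=c_2r_n$ now bounds $\min w_n$ away from zero, a contradiction. \qed

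\section{Proof of Theorem \ref{thm:U}}\label{sec:U}

In Subsections \ref{sub:min} and \ref{sub:small}, $p>1$ is arbitrary, and $g\in L^\infty(\pO)$ changes sign and has negative integral. We write $\lambda_1=\lambda_1(g)$.

\subsection{The minimum of a positive solution}\label{sub:min}

Let us recall why \eqref{lam1} is attained for such weights. A minimizing sequence is bounded in $H^1(\Omega)$, since otherwise a normalized subsequence would converge to a constant $c\ne0$ with $c^2\int_{\pO}g\ge0$. A minimizer $\varphi$ is not constant, so $\lambda_1>0$. It is bounded by Moser iteration, and $|\varphi|$ is a minimizer too. By Lemma \ref{lem:lin} (ii), $\varphi$ vanishes nowhere. Hence $\lambda_1$ is simple, with an eigenfunction $\varphi_1>0$ in $\cO$. For $0\le\lambda<\lambda_1$ and $u\in H^1(\Omega)$,
\begin{align}\label{E}
E_\lambda(u):=\int_\Omega|\nabla u|^2-\lambda\int_{\pO}gu^2\ge\Big(1-\frac{\lambda}{\lambda_1}\Big)\int_\Omega|\nabla u|^2 .
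\end{align}
A positive solution $w$ of \eqref{P} is not constant, so for these $\lambda$,
\begin{align}\label{Gpos}
\int_{\pO}gw^{p+1}=E_\lambda(w)>0 .
\end{align}

The next lemma makes Theorem \ref{thm:H} applicable. The use of test functions built from the nonlinearity goes back to Brown and Hess \cite{BH90}.

\begin{lem}\label{lem:mean}
If $w$ is a positive solution of \eqref{P} with $\lambda\ge0$, then $p\,w(x_*)^{p-1}=\lambda_1-\lambda$ at some $x_*\in\Omega$. In particular, $\lambda<\lambda_1$.
\end{lem}

\begin{proof}
Let $f(t):=\lambda t+t^p$ and $F(t):=\exp\big(\lambda_1\int_1^t d\tau/f(\tau)\big)$. Then $fF'=\lambda_1F$ and $fF''=(\lambda_1-f')F'$. Test the equation for $w$ with $F'(w)\varphi_1$ and the equation for $\varphi_1$ with $F(w)$. Both boundary terms equal $\lambda_1\int_{\pO}gF(w)\varphi_1$, so subtraction yields
\[
0=\int_\Omega F''(w)|\nabla w|^2\varphi_1=\int_\Omega\big(\lambda_1-\lambda-pw^{p-1}\big)\frac{F'(w)}{f(w)}|\nabla w|^2\varphi_1 .
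\]
Since $w$ is not constant and $\Omega$ is connected, $\lambda_1-\lambda-pw^{p-1}$ vanishes somewhere.
\end{proof}

\subsection{Small positive solutions}\label{sub:small}

As in \cite[Section 3]{Um21}, we exploit the fact that a small solution does not reach the second eigenvalue. Here we compare solutions directly. Let $\mu_2>0$ be the first nonzero Steklov eigenvalue, so that
\begin{align}\label{stek}
\int_\Omega|\nabla z|^2\ge\mu_2\int_{\pO}z^2\qquad\mbox{if }\int_{\pO}z=0 .
\end{align}

\begin{lem}\label{lem:nondeg}
A positive solution $w$ of \eqref{P} with $p\|g\|_\infty(\max w)^{p+1}<\mu_2(\min w)^2$ is nondegenerate and has Morse index one.
\end{lem}

\begin{proof}
Let $Q(\phi):=\int_\Omega|\nabla\phi|^2-\int_{\pO}g(\lambda+pw^{p-1})\phi^2$. For $z\in H^1(\Omega)\cap L^\infty(\Omega)$, testing \eqref{P} with $wz^2$ gives
\begin{align}\label{Q}
Q(wz)=\int_\Omega w^2|\nabla z|^2-(p-1)\int_{\pO}gw^{p+1}z^2 .
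\end{align}
By \eqref{Gpos}, $Q(w)<0$. By \eqref{stek}, $Q(wz)>0$ if $z\not\equiv0$ and $\int_{\pO}z=0$. The eigenfunctions of \eqref{linear} are bounded, so the first eigenvalue is negative and the second is positive.
\end{proof}

If $w_1,w_2$ are positive solutions for the same $\lambda$, we may test their equations with $w_2\eta$ and $w_1\eta$, respectively. With $q:=w_1/w_2$, this gives
\begin{align}\label{quot}
\int_\Omega w_2^2\,\nabla q\cdot\nabla\eta=\int_{\pO}gw_2^{p+1}(q^p-q)\eta,\qquad \eta\in H^1(\Omega)\cap L^\infty(\Omega).
\end{align}

\begin{lem}\label{lem:order}
If $w_1\ge w_2$ are positive solutions of \eqref{P}, then $w_1\equiv w_2$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{lem:lin} (ii), applied to $w_1-w_2$, shows that $q>1$ in $\cO$. Taking $\eta=1/(q^p-q)$ in \eqref{quot}, we get
\[
\int_{\pO}gw_2^{p+1}=-\int_\Omega w_2^2\,\frac{pq^{p-1}-1}{(q^p-q)^2}|\nabla q|^2\le0,
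\]
contrary to \eqref{Gpos}.
\end{proof}

For $\psi\in L^\infty(\pO)$, let $T\psi$ be the harmonic function $u$ with $\dn u+u=\psi$. The operator $T:L^\infty(\pO)\to C(\cO)$ is compact. The positive solutions of \eqref{P} are the zeros of the smooth map
\[
\mathcal F(g,\lambda,w):=w-T\big(w+g(\lambda w+w^p)\big)
\]
on $L^\infty(\pO)\times\mathbb{R}\times\{w\in C(\cO):\min w>0\}$. By the Fredholm alternative, $\mathcal F_w$ is invertible exactly at the nondegenerate ones. Thus nondegenerate solutions persist under small changes of $(g,\lambda)$ in $L^\infty(\pO)\times\mathbb{R}$.

\begin{prop}\label{prop:small}
Let $p>1$ and $K>0$. There exist $\tau,\varepsilon_1>0$, depending only on $\Omega,p,K$, with the following property. If $\lambda_1\|g\|_\infty\le K$ and
\[
\lambda\in J:=\{\lambda\ge0:\ 0<(\lambda_1-\lambda)\|g\|_\infty\le\varepsilon_1\},
\]
then \eqref{P} has exactly one positive solution with $\|g\|_\infty(\max w)^{p-1}\le\tau$. It satisfies assertions \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm:U}, with $C=C(\Omega,p,K)$.
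\end{prop}

\begin{proof}
Let $H:=H(\Omega,K+1)$ be as in Lemma \ref{lem:lin}. Choose $\tau\le1$ with $p\tau H^2<\mu_2$, and $\varepsilon_1$ with $H^{p-1}\varepsilon_1\le\tau/2$. Call a positive solution \emph{small} if $\|g\|_\infty(\max w)^{p-1}\le\tau$.

A small solution satisfies $\max w\le H\min w$, so Lemma \ref{lem:nondeg} applies to it. By Lemma \ref{lem:mean},
\begin{align}\label{size}
H^{1-p}(\lambda_1-\lambda)\le pw^{p-1}\le H^{p-1}(\lambda_1-\lambda).
\end{align}
In particular, $\|g\|_\infty(\max w)^{p-1}\le\tau/2$ for $\lambda\in J$. From \eqref{hol1} and \eqref{size} we obtain $\max w-\min w\le C\lambda_1\|g\|_\infty\min w$. Comparing $w$ with $w(x_*)$ now proves (iii).

\emph{Uniqueness.} Let $w_1,w_2$ be small, and put $z:=q-1$. Then $gw_2^{p+1}(q^p-q)=Bz$, where
\[
B=gw_2^2\Big(\frac{w_1^p-w_2^p}{w_1-w_2}-w_2^{p-1}\Big),\qquad |B|\le p\tau H^2(\min w_2)^2
\]
(the quotient is read as $pw_2^{p-1}$ where $w_1=w_2$). Taking $\eta=z^\pm$ in \eqref{quot}, we find that
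\[
\int_\Omega|\nabla\eta|^2\le p\tau H^2\int_{\pO}\eta^2
\]
for $\eta=z^\pm$, and hence for every linear combination $\eta$ of $z^+$ and $z^-$. If $z$ changed sign, some nonzero combination would have zero mean on $\pO$, contradicting \eqref{stek}. So $w_1$ and $w_2$ are ordered, and they coincide by Lemma \ref{lem:order}.

\emph{Existence.} The set of $\lambda\in J$ admitting a small solution is open in $J$ by the implicit function theorem. It is closed in $J$ by \eqref{size} and \eqref{hol1}. To see that it is nonempty, we use the argument of Crandall and Rabinowitz \cite{CR71}. Consider the system
\[
u-T(u+\lambda gu+tgu^p)=0,\qquad \int_{\pO}(u-\varphi_1)=0
\]
near $(t,\lambda,u)=(0,\lambda_1,\varphi_1)$. Its derivative with respect to $(\lambda,u)$ at this point is Fredholm of index zero. It is injective because $\lambda_1$ is simple and $\int_{\pO}g\varphi_1^2>0$. We obtain solutions $(\lambda(t),u(t))$ for small $t$. For small $t>0$, the function $t^{1/(p-1)}u(t)$ is a small solution of \eqref{P}, and $\lambda(t)\in J$ by Lemma \ref{lem:mean}.

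Since $J$ is an interval, a small solution exists for all $\lambda\in J$. Its smooth dependence on $\lambda$ follows from uniqueness and the implicit function theorem.
\end{proof}

\subsection{All positive solutions are small}\ \par\smallskip

\noindent\emph{End of proof of Theorem \ref{thm:U}.}
Take $\varepsilon:=\min\{\varepsilon_1,\varepsilon_0^{p-1},\tau C_0^{1-p}\}$, so that $I\subset J$. Let $w$ be any positive solution for $\lambda\in I$. The function $\tilde w:=\|g\|_{0,\alpha}^{1/(p-1)}w$ solves the problem in Theorem \ref{thm:H} with $V=\lambda g$ and weight $g/\|g\|_{0,\alpha}$. By Lemma \ref{lem:mean}, $(\min\tilde w)^{p-1}\le\varepsilon$. Theorem \ref{thm:H} then gives
\[
\|g\|_\infty(\max w)^{p-1}\le(\max\tilde w)^{p-1}\le C_0^{p-1}\varepsilon\le\tau .
\]
Proposition \ref{prop:small} yields (i)--(iii). For the last assertion, take $K=1$ and $\varepsilon_*:=\min\{1,\varepsilon\}$. \qed

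\begin{proof}[Proof of Corollary \ref{cor:U}]
Choose $\psi\in C^\infty(\cO)$ with $\int_{\pO}g_{\delta_0}\psi>0$. Since $\int_{\pO}g_{\delta_0}=0$, we have $\int_{\pO}g_{\delta_0}(1+t\psi)^2\ge ct$ for small $t>0$. Inserting a multiple of $1+t\psi$ into \eqref{lam1} gives $\limsup_{\delta\searrow\delta_0}\lambda_1(g_\delta)\le Ct$. Hence
\begin{align}\label{lamto0}
\lambda_1(g_\delta)\to0\quad\mbox{as }\delta\searrow\delta_0 .
\end{align}
As $\|g_\delta\|_{0,\alpha}\le(1+\delta)\|g\|_{0,\alpha}$, the last assertion of Theorem \ref{thm:U} applies for $\delta$ close to $\delta_0$. The curve extends to $\lambda<0$ because $w_0$ is nondegenerate. If $g_\delta\in C^{1+\theta}(\pO)$, the functions $w_\lambda/\max w_\lambda$, which take values in $[1/H,1]$, are bounded in $C^{2+\theta}(\cO)$ by Schauder estimates. This gives the limits in $C^2(\cO)$.
\end{proof}

\begin{rem}\label{rem:ann}
Uniqueness can fail for large $\delta$, even under \eqref{G}, by symmetry breaking of the kind found by Coffman \cite{Co84}. Let $\Omega=\{a<|x|<1\}$, with $g=1$ on the outer sphere and $g=-1$ on the inner one. Let $p$ be subcritical, $\lambda=0$, and $\delta\ge2^pa^{1-N}$. As for \eqref{lam1}, the minimum of $\int_\Omega|\nabla u|^2$ under the constraint $\int_{\pO}g_\delta|u|^{p+1}=1$ is attained. It yields a positive solution $w$ such that $Q(\phi)\ge0$ whenever $\int_{\pO}g_\delta w^p\phi=0$. Suppose that $w$ is radial. Taking $\phi=wx_i/|x|$ and summing \eqref{Q} over $i$, we get
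\[
(p-1)\int_\Omega|\nabla w|^2\le(N-1)\int_\Omega|x|^{-2}w^2 .
\]
On the other hand, $\int_{\pO}g_\delta w^p=0$ gives $w(a)\le w(1)/2$. So, for $a\ge1/2$, the left side is at least $c\,w(1)^2/(1-a)$ and the right side is at most $Cw(1)^2(1-a)$. For $a$ close to $1$, therefore, $w$ is not radial, and its rotations give infinitely many positive solutions.
\end{rem}

\section{Proof of Theorem \ref{thm:N}}\label{sec:N}

Every positive harmonic function $w\in C^\infty(\cO)$ solves \eqref{P} with $\lambda=0$ and weight $\dn w/w^p$. We add to $w$ a high peak that changes this quotient very little in $C^s$, and we repeat the operation infinitely often. Superposing small perturbations on shrinking balls is a familiar device in counterexamples to compactness; see, e.g., \cite{Br08}. Throughout this section, $N\ge3$, (a) or (b) holds, and $j:=\lfloor s\rfloor+1$.

\subsection{Peaks with small weight}

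Assume that $0\in\pO$, write $B_\varrho=B_\varrho(0)$, and fix a small $R>0$. Let $0\le\chi\in C^\infty(\pO)$ vanish in $B_{4R}$, with $\chi\not\equiv0$. Denote by $S\psi$ the harmonic function $u$ with $\dn u+\chi u=\psi$. By the classical estimates for the Robin Green function (see, e.g., \cite{Mi70}),
\begin{align}\label{green}
S\psi(x)=\int_{\pO}G(x,y)\psi(y)\,dy,\qquad C^{-1}\le|x-y|^{N-2}G(x,y)\le C .
\end{align}

\begin{prop}\label{prop:peak}
Let $b\in C^\infty(\pO)$ be positive, and let $\eta>0$. There exist nonnegative $\psi_\pm\in C^\infty(\pO)$, with disjoint supports contained in $B_{3R}$, such that $u:=S(\psi_+-\psi_-)$ is positive in $\cO$ and
\[
\max u>\frac1\eta,\qquad \|u\|_{C^j(\pO\setminus B_{3R})}<\eta,\qquad \Big\|\frac{\psi_\pm}{(b+u)^p}\Big\|_{C^s(\pO)}<\eta .
\]
\end{prop}

In the proof, $r>0$ is small, $\ell:=r+|x|$, and no constant depends on $r$. We fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For functions on $\pO$, $\nabla^i$ denotes tangential derivatives of order $i$.

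\begin{proof}[Proof in case \textup{(a)}]
We surround a source by a region of absorption. The mechanism is the one behind the nonexistence of solutions with Dirac data in \cite{BB03}. Let $a:=(N-2)p-N+1\ge s$. With a constant $\vartheta>0$ to be chosen, set
\[
\phi:=r^{1-N}\zeta\Big(\frac{|x|}r\Big),\qquad k:=\vartheta|x|^a\Big(1-\zeta\Big(\frac{|x|}{4r}\Big)\Big)\zeta\Big(\frac{|x|}R\Big).
\]
Consider
\[
-\Delta v=0\ \mbox{ in }\Omega,\qquad \dn v+\chi v+kv^p=\phi\ \mbox{ on }\pO .
\]
Since $0$ is a subsolution and $S\phi$ is a supersolution, there is a solution $v$. It is positive by Hopf's lemma, hence smooth, and $v\le S\phi\le C\ell^{2-N}$.

\emph{Step 1: derivative estimates.} We have $kv^p\le C\vartheta|x|^{1-N}$, and $k=0$ in $B_{4r}$. For $|x|\le2r$, \eqref{green} gives $S\phi\ge cr^{2-N}$ and
\[
S(kv^p)(x)\le C\vartheta\int_{\pO\setminus B_{4r}}|y|^{2-N}|y|^{1-N}dy\le C\vartheta r^{2-N}.
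\]
Fixing $\vartheta$ small, we obtain
\begin{align}\label{vlow}
v=S\phi-S(kv^p)\ge cr^{2-N}\quad\mbox{in }\cO\cap B_{2r}.
\end{align}
Moreover, $kv^{p-1}\le C/\ell$. It follows that $|\dn v|\le Cv/\ell$ on $\pO$. By the local Harnack inequality, $v$ is comparable to $v(x_1)$ in $\cO\cap B_{c\ell(x_1)}(x_1)$ for each $x_1\in\cO$. On that set, the rescaled function $\hat v(y):=v(x_1+\ell(x_1)y)/v(x_1)$ satisfies a boundary condition $\dn\hat v=A_0+A_1\hat v+A_2\hat v^p$, whose coefficients are bounded in every $C^i$ independently of $r$ and $x_1$. Schauder estimates give
\begin{align}\label{vder}
|\nabla^iv|\le C_i\,v\,\ell^{-i}\quad\mbox{in }\cO,\qquad i\ge0 .
\end{align}
In particular, the values of $v$ are mutually comparable on each set $\cO\cap\partial B_\varrho$ with $r\le\varrho\le R$, and also on $\cO\setminus B_R$.

\emph{Step 2: the flux tends to zero.} Let $\omega:=\int_{\pO}\chi v$. For $8r\le\varrho\le R$, the divergence theorem in $\Omega\setminus B_\varrho$ and \eqref{vder} give
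\[
\omega\le\int_{\pO\setminus B_\varrho}(\chi v+kv^p)\le\int_{\Omega\cap\partial B_\varrho}|\nabla v|\le C\varrho^{N-2}\min_{\cO\cap\partial B_\varrho}v .
\]
Thus $kv^p\ge c\,\omega^p|x|^{1-N}$ for $8r\le|x|\le R$, and
\[
C\ge\int_{\pO}\phi\ge\int_{\pO}kv^p\ge c\,\omega^p\log\frac R{8r}.
\]
Hence $\omega\to0$ as $r\to0$. Since $v\le C\omega$ in $\cO\setminus B_R$, \eqref{vder} shows that $v\to0$ in $C^j(\pO\setminus B_{3R})$.

\emph{Step 3: the weight.} For $m\ge1$, put $\psi_+:=m\phi$ and $\psi_-:=mkv^p$, so that $u=mv$. By \eqref{vder},
\[
|\nabla^i(b+u)^{-p}|\le C_i(mv)^{-p}\ell^{-i},\qquad |\nabla^i\psi_\pm|\le C_i\,m\,v^p\ell^{a-i},
\]
where \eqref{vlow} is used for $\psi_+$, and the constants do not depend on $m$. As $a\ge s$, the functions $h_\pm:=\psi_\pm/(b+u)^p$ satisfy
\[
|\nabla^ih_\pm|\le Cm^{1-p}\ell^{s-i},\qquad 0\le i\le j .
\]
This implies $\|h_\pm\|_{C^s}\le Cm^{1-p}$. Indeed, to estimate a H\"older quotient of $\nabla^{j-1}h_\pm$ at $x,y$, use the bound with $i=j$ if $|x-y|\le\ell(x)/2$, and the bound with $i=j-1$ otherwise. Now choose $m$ large, and then $r$ small. The conclusion follows from Step 2 and \eqref{vlow}.
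\end{proof}

\begin{proof}[Proof in case \textup{(b)}]
We truncate the standard bubble of the critical problem. Let $\xi:=r\nu(0)$ and $U:=|x-\xi|^{2-N}$. On $\cO$, $|x-\xi|$ is comparable to $\ell$. Since $p=\frac N{N-2}$,
\[
\dn U=(N-2)\,q\,U^p,\qquad q(x):=(\xi-x)\cdot\nu(x),
\]
and $|q-r|\le C|x|^2$, $|\nabla q|\le C|x|$, $|\nabla^iq|\le C_i$ on $\pO$. Put $\rho:=c_0\sqrt r$, with $c_0$ so small that $q\ge r/2$ in $B_{2\rho}$. Write $\zeta_\rho:=\zeta(|x|/\rho)$, and take
\[
\psi_+:=m\,\zeta_\rho\,\dn U\ge0,\qquad \psi_-:=0 .
\]
Then $u>0$ and $\int_{\pO}\psi_+\le Cm\int_{\pO}r\ell^{-N}\le Cm$. By \eqref{green} and Schauder estimates, $\|u\|_{C^j(\pO\setminus B_{3R})}\le Cm$. We fix $m>0$ with $Cm<\eta$; from now on constants may depend on $m$.

We have $u=m(U-Se)$, where $e:=(1-\zeta_\rho)\dn U+\chi U$. Fix $0<\epsilon<\min\{1,2-s\}$. Since $|q|\le C|x|^2$ for $|x|\ge\rho$,
\[
|e|\le C(\rho+|x|)^{2-N}\le C\rho^{3-N-\epsilon}|x|^{\epsilon-1}.
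\]
The integral $\int_{\pO}|x-y|^{2-N}|y|^{\epsilon-1}dy$ is bounded, so $|Se|\le C\rho^{3-N-\epsilon}$. Also $|\nabla^ie|\le C_i\rho^{2-N-i}$ in $B_{3\rho}$. Schauder estimates at scale $\rho$ yield
\[
|\nabla^iSe|\le C\rho^{3-N-\epsilon-i}\quad\mbox{in }B_{2\rho},\qquad i\le2 .
\]
Write $b+u=mU(1+Y)$, with $Y:=(b/m-Se)|x-\xi|^{N-2}$. On $\pO\cap B_{2\rho}$ we have $c\rho^2\le|x-\xi|\le C\rho$, and hence
\[
|Y|\le C\rho^{1-\epsilon},\qquad |\nabla Y|\le C\rho^{-\epsilon},\qquad |\nabla^2Y|\le C\rho^{-2-\epsilon}.
\]
(The lower bound for $|x-\xi|$ is needed only when $N=3$.) On the same set, $|\nabla^i(\zeta_\rho q)|\le C\rho^{2-i}$. Consequently,
\[
h:=\frac{\psi_+}{(b+u)^p}=(N-2)m^{1-p}\zeta_\rho\,q\,(1+Y)^{-p}
\]
satisfies $\|h\|_{C^0}\le C\rho^2$ and $\|h\|_{C^2}\le C\rho^{-\epsilon}$. By interpolation, $\|h\|_{C^s}\le C\rho^{2-s-\epsilon s/2}$, which tends to $0$ as $r\to0$. Finally, $u(0)=mr^{2-N}(1+Y(0))-b(0)\to\infty$.
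\end{proof}

\subsection{Construction of the weight}

Let $\mathcal A$ be the nonempty set of functions $h\not\equiv0$ such that $h^\pm\in C^\infty(\pO)$, $\int_{\pO}h=0$, and $h$ vanishes on some nonempty open subset of $\pO$. Put
\[
d(h,f):=\|h^+-f^+\|_{C^s}+\|h^--f^-\|_{C^s}.
\]

\begin{lem}\label{lem:dense}
For $h\in\mathcal A$ and $\eta>0$, there exist $\tilde h\in\mathcal A$ and $\delta\in(1,1+\eta)$ such that $d(h,\tilde h)<\eta$ and problem \eqref{P}, with weight $\tilde h_\delta$ and $\lambda=0$, has a nondegenerate positive solution $w$ with $\max w>1/\eta$.
\end{lem}

\begin{proof}
We may assume that $0\in\pO$ and $h=0$ in $B_{4R}$, with $R$ small. Let $Z$ be a harmonic function with $\dn Z=h$. For small $t>0$, the function $b:=t+t^pZ$ is positive in $\cO$, and $t^p/b^p\to1$ in $C^j(\pO)$ as $t\to0$. Apply Proposition \ref{prop:peak} with this $b$, with $\chi=h^-$, and with some $\eta'\le\eta$. For $\kappa\ge0$, set
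\[
w:=b+u+\kappa,\qquad f:=\frac{\dn w}{w^p}.
\]
Then $\max w>1/\eta$, and $w$ solves \eqref{P} with weight $f$ and $\lambda=0$. Since $\dn w=t^ph-h^-u+\psi_+-\psi_-$,
\[
f^+=\frac{t^ph^++\psi_+}{w^p},\qquad f^-=\frac{(t^p+u)h^-+\psi_-}{w^p}.
\]
So $f$ changes sign, and therefore $\int_{\pO}f<0$. Moreover, $f^\pm$ are smooth and vanish on $\pO\cap(B_{4R}\setminus B_{3R})$. By choosing first $t$, then $\eta'$, and then $\kappa$ small, we make $d(h,f)$ as small as we wish.

We claim that $w$ is nondegenerate for all small $\kappa>0$. The function $\dn w$ does not depend on $\kappa$, and the linearization is
\[
\phi\longmapsto\phi-T\Big(\phi+\frac{p\,\dn w}{b+u+\kappa}\,\phi\Big).
\]
This is a holomorphic family of compact perturbations of the identity in the half plane $\operatorname{Re}\kappa>-\min(b+u)$. As $\kappa\to+\infty$, we have $\|f\|_\infty(\max w)^{p+1}/(\min w)^2=O(1/\kappa)$. By Lemma \ref{lem:nondeg}, the operator is invertible for large real $\kappa$. By the analytic Fredholm theorem, it is invertible outside a discrete subset of the half plane. This proves the claim.

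Finally, let $\delta:=\int_{\pO}f^-/\int_{\pO}f^+>1$ and $\tilde h:=f^+-\delta^{-1}f^-$. Then $\tilde h\in\mathcal A$ and $\tilde h_\delta=f$. Both $\delta-1$ and $d(h,\tilde h)$ tend to $0$ with $d(h,f)$.
\end{proof}

\noindent\emph{End of proof of Theorem \ref{thm:N}.}
Start from any $h^{(0)}\in\mathcal A$, and let $\eta_0:=\|h^{(0)}\|_\infty/2$. Lemma \ref{lem:dense} and the persistence of nondegenerate solutions provide, inductively, $h^{(k)}\in\mathcal A$, $\delta_k\in(1,1+1/k)$ and $\eta_k>0$ with two properties. First,
\[
d(h^{(k)},h^{(k-1)})\le2^{-k}\min\{\eta_0,\dots,\eta_{k-1}\}.
\]
Second, whenever $\|g-h^{(k)}\|_\infty\le\eta_k$, problem \eqref{P} with weight $g^+-\delta_kg^-$ and $\lambda=0$ has a nondegenerate positive solution with maximum greater than $k$.

The sequence $h^{(k)}$ converges with respect to $d$ to some $g$ with $g^\pm\in C^s(\pO)$, and $\|g-h^{(k)}\|_\infty\le\eta_k$ for all $k\ge0$. Thus $g\not\equiv0$ and $\int_{\pO}g=0$, so $g$ changes sign and $\delta_0=1$. For each $k$, the weight $g_{\delta_k}$ admits a positive solution with maximum greater than $k$ at $\lambda=0$, and this solution persists for small $\lambda>0$.

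On the other hand, \eqref{lamto0} and Proposition \ref{prop:small} hold for every $p>1$. For large $k$ and all $\lambda\in[0,\lambda_1(g_{\delta_k}))$, they give a positive solution with maximum less than $1$. Discarding finitely many $k$ completes the proof. \qed

\section{Applications to the logistic boundary condition}\label{sec:L}

\subsection{Large positive solutions}

Consider the problem from population genetics studied in \cite[Section 4]{Um21}:
\begin{align}\label{log}
\begin{cases}
-\Delta u=0 & \mbox{in }\Omega,\\
\dn u=\lambda r(x)u(1-u) & \mbox{on }\pO,
\end{cases}
\end{align}
where $r\in L^\infty(\pO)$ changes sign and $\int_{\pO}r>0$. The next result removes \eqref{G} from the uniqueness assertion of \cite[Theorem 4.2]{Um21}, and shows that the restriction $N\le3$ is then necessary.

\begin{theorem}\label{thm:L}
\ \begin{enumerate}
\item Let $N=2$ and $\alpha=0$, or $N=3$ and $0<\alpha\le1$. Assume that $\lambda_1(-r)\|r\|_{0,\alpha}\le\varepsilon_*(\Omega,2,\alpha)$. Then, for each $\lambda\in(0,\lambda_1(-r))$, problem \eqref{log} has exactly one nonconstant positive solution, and it is greater than $1$.
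\item Let $N\ge4$ and $0<\theta<1$. There are weights $r$ with $\lambda_1(-r)\|r\|_{C^{1+\theta}}$ arbitrarily small for which \eqref{log} has two solutions greater than $1$ for all small $\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $g:=-r$. Let $u$ be a positive solution for $0<\lambda<\lambda_1(g)$, and let $z:=(1/u-1)^+$. Testing \eqref{log} with $z/u^2$ gives
\[
E_\lambda(z)=-2\int_\Omega zu^{-3}|\nabla u|^2\le0 .
\]
By \eqref{E}, $z$ is constant, and then $z=0$ because $\int_{\pO}g<0$. So $u\ge1$. The substitution $w=\lambda(u-1)$ therefore identifies the nonconstant positive solutions of \eqref{log} with the positive solutions of \eqref{P} for $p=2$. Assertion (i) follows from Theorem \ref{thm:U}. Assertion (ii) follows from \eqref{lamto0} and Theorem \ref{thm:N} with $s=1+\theta$, using case (b) if $N=4$ and case (a) if $N\ge5$.
\end{proof}

\subsection{The one dimensional case}

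In contrast with Remark \ref{rem:ann}, no smallness is needed on an interval.

\begin{prop}
Let $\Omega=(0,1)$, $p>1$, $\lambda\ge0$, and $g(0)g(1)<0$. Then \eqref{P} has at most one positive solution.
\end{prop}

\begin{proof}
Say $g(1)<0$. The difference $z$ of two positive solutions is affine, and $z'(1)=Vz(1)$ for some $V<0$. Hence $z(0)=(1-V)z(1)$, so $z$ either vanishes identically or has a strict sign in $[0,1]$. The second possibility is excluded by the proofs of Lemmas \ref{lem:mean} and \ref{lem:order}, which remain valid for $N=1$.
\end{proof}

Together with \cite[Corollary 4.7]{Um21}, this shows that for $N=1$ a nonconstant positive solution of \eqref{log} is unique whenever it exists. This was observed numerically in \cite[Subsection 4.5]{Um21}.

\end{document}
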